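\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\sSets}{\mathbf{sSets}}
\newcommand{\dSets}{\mathbf{dSets}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{propositiona}[theorema]{Proposition}
\newtheorem{corollarya}[theorema]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Left fibrations and homotopy colimits for arbitrary operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Heuts--Moerdijk equivalence between simplicial diagrams and left fibrations from categories to all coloured operads, discrete or simplicial, with no freeness assumption on the actions of the symmetric groups. Strict algebras turn out to be modelled by dendroidal sets over the nerve, in a model structure where every monomorphism is a cofibration and symmetric horns are required to have symmetric fillers. For $\Sigma$-free operads this is the usual covariant model structure. As applications, dendroidal sets model simplicial commutative monoids and, after one localization, connective chain complexes.
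\end{abstract}

\maketitle

\section{Introduction and main results}

Let $P$ be a coloured symmetric operad in sets, with dendroidal nerve $NP$, and let $\Alg_P$ be the category of $P$-algebras in simplicial sets. An algebra $F$ has an operad of elements in each simplicial degree. Realizing the nerves of these operads gives a functor
\[
h\colon \Alg_P\longrightarrow \dSets/NP,
\]
which we call the \emph{homotopy colimit functor}. In the opposite direction one has the colimit-preserving \emph{rectification functor}
\[
r_!\colon \dSets/NP\longrightarrow \Alg_P .
\]
Its value on a dendrex $\alpha\colon\Omega(T)\to P$ is induced along $\alpha$ from the algebra which assigns to an edge $e$ of $T$ the nerve of the poset of subtrees with root $e$.

If $P$ is a category, these are the functors $h_!$ and $r_!$ of Heuts and Moerdijk, who proved that they are mutually inverse Quillen equivalences for the projective and covariant model structures \cite[Theorem C]{HM}. Pratali \cite{Pr} defined $r_!$ for operads and showed that it is a Quillen equivalence when $P$ is $\Sigma$-free. For the covariant model structure this hypothesis cannot be dropped. For instance, over the commutative operad that structure describes $E_\infty$-spaces \cite{BdBM}, so the fibrant replacement of a point has underlying space $\coprod_n B\Sigma_n$, whereas its rectification is $\mathbb N$.

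Our aim is an equivalence valid for every operad. Let $H$ be a group of automorphisms of a tree $T$, and let $O$ be an $H$-orbit of inner edges or of leaf vertices. Write $\partial_OT$ for the face obtained by contracting these edges or removing these vertices, and $\Lambda^O[T]$ for the union of the faces not containing $\partial_OT$. A map of dendroidal sets is a \emph{genuine left fibration} if it has the right lifting property with respect to all the maps
\begin{equation}\label{eq:horn}
\Lambda^O[T]/H\longrightarrow\Omega[T]/H .
\end{equation}
Allowing only $H=1$ gives the usual dendroidal left fibrations.

\begin{propositiona}\label{prop:A}
For every dendroidal set $B$ there is a left proper combinatorial model structure on $\dSets/B$ whose cofibrations are all monomorphisms and whose fibrant objects are the genuine left fibrations over $B$. A map between fibrant objects is a fibration if and only if it is a genuine left fibration, and a weak equivalence if and only if it is a homotopy equivalence on the fibres over all colours of $B$. If $B$ is normal, in particular if it is a simplicial set, this is the usual covariant model structure.
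\end{propositiona}

We call this the \emph{genuine covariant model structure}. For a simplicial operad $P$ we replace $NP$ by the homotopy-coherent nerve $w^*P$. The functor $h$ still makes sense, and using all faces instead of subtrees in the definition of $r_!$ gives a \emph{straightening functor} $s_!$. Algebras always carry the projective model structure.

\begin{propositiona}\label{prop:B}
For every operad $P$ in sets, respectively in simplicial sets, there is a Quillen pair
\[
r_!\colon\dSets/NP\rightleftarrows\Alg_P\colon r^*,\qquad\text{respectively}\qquad
s_!\colon\dSets/w^*P\rightleftarrows\Alg_P\colon s^*,
\]
for the genuine covariant model structure.
\end{propositiona}

Call a simplicial operad \emph{genuinely fibrant} if $P(c_1,\dots,c_n;c)^H$ is a Kan complex for every subgroup $H\le\Sigma_n$ fixing the sequence $(c_1,\dots,c_n)$. Discrete operads, fibrant $\Sigma$-free operads and the singular complexes of all topological operads are examples. Every simplicial operad can be replaced by such an operad without changing the homotopy theory of its algebras (Remark \ref{rem:fibrant}).

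\begin{theorema}\label{thm:C}
\leavevmode
\begin{itemize}
\item[(a)] For every operad $P$ in sets, $(r_!,r^*)$ is a Quillen equivalence.
\item[(b)] For every genuinely fibrant simplicial operad $P$, $(s_!,s^*)$ is a Quillen equivalence.
\item[(c)] In both cases $h$ preserves all weak equivalences and is naturally weakly equivalent to the right derived functor of the pair. If $P$ has only unary operations, $h$ is itself a left Quillen equivalence.
\end{itemize}
\end{theorema}

The proof compares $h$ with the right adjoint by a natural zigzag. Two properties are visible for $h$: it sends a free algebra to an object equivalent to the set of generators, and it commutes with realizations of simplicial objects. Together they force the derived unit to be a weak equivalence.

The nerve of the commutative operad is the terminal dendroidal set, which leads to the following two consequences.

\begin{corollarya}\label{cor:D}
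The genuine covariant model structure on $\dSets$ is Quillen equivalent to the model category of simplicial commutative monoids. In particular, if $X$ has the extension property for all maps \eqref{eq:horn} and its underlying simplicial set is connected, then that simplicial set is weakly equivalent to a product of Eilenberg--Mac\,Lane spaces.
\end{corollarya}

\begin{corollarya}\label{cor:E}
Let $j\colon\eta\amalg\eta\to\Omega[C_2]$ be the inclusion of one leaf and the root of the binary corolla. The left Bousfield localization of the genuine covariant model structure on $\dSets$ at $j$ is Quillen equivalent to simplicial abelian groups, hence to non-negatively graded chain complexes.
\end{corollarya}

Let us say which cases of Theorem \ref{thm:C} were known. For categories it is the main theorem of \cite{HM}. For simplicial categories, (b) is Lurie's straightening theorem \cite{HTT}, and an inverse homotopy colimit functor is constructed in \cite{HM2}. For $\Sigma$-free operads, (a) is the main theorem of \cite{Pr}, and equivalences as in (b) are due to Heuts \cite{He} and to Boavida de Brito and Moerdijk \cite{BdBM}; see also \cite{book}. Our $s_!$ is a variant of the functor of \cite{He}. These operadic results, like the $\infty$-categorical one of \cite{Pr2}, describe algebras over the $\infty$-operad underlying $P$. What is new here is the case of non-free actions, along with Proposition \ref{prop:A} for non-normal $B$ and the two corollaries. This case cannot be reached by taking a $\Sigma$-free resolution, which in general changes the homotopy theory of algebras. We use no earlier straightening theorem, nor the equivalence between dendroidal sets and simplicial operads. On the other hand, unlike \cite{He}, we do not treat coCartesian fibrations, and we straighten only over nerves.

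Several ideas are borrowed. Horns indexed by orbits of inner edges were introduced by Pereira \cite{Pe} for dendroidal sets with a group action, where the cofibrations remain the normal monomorphisms. Lemma \ref{lem:free} is an analogue of the dendroidal Yoneda lemma of \cite{BdBM}, where one also finds the reduction to free algebras by simplicial resolutions. The use of directed deformation retracts comes from \cite{HM}. Corollary \ref{cor:E} is a strict counterpart of the theorem of Ba\v si\'c and Nikolaus \cite{BN} that dendroidal sets model connective spectra.

\section{Review of trees, nerves and algebras}

This section fixes conventions and collects the standard facts we need. A general reference is \cite{book}.

\subsection{Dendroidal sets}
A tree $T$ generates an operad $\Omega(T)$ and represents a dendroidal set $\Omega[T]$. We write $\ell(T)$ and $\inn(T)$ for its leaves and inner edges, $\eta$ for the tree with one edge and no vertices, and $T_e$ for the largest subtree with root $e$. Edges are partially ordered with the root as largest element. A \emph{leaf vertex} is one all of whose inputs are leaves; this includes nullary vertices.

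A \emph{face} of $T$ is a subobject of $T$ in the category of trees. It arises from a unique subtree, its \emph{hull}, by contracting inner edges. One has $R\subseteq R'$ precisely when the hull and the set of edges of $R$ are contained in those of $R'$. Every map of trees factors, uniquely up to isomorphism, as a degeneracy followed by a face. Hence a dendroidal subset of $\Omega[T]$ is the colimit of the faces it contains.

Every dendrex is a degeneracy of a nondegenerate one, uniquely up to isomorphism. Filtering by the number of vertices therefore writes any monomorphism as a sequential composite of pushouts of coproducts of maps
\begin{equation}\label{eq:boundary}
\partial\Omega[T]/H\longrightarrow\Omega[T]/H,\qquad H\le\mathrm{Aut}(T).
\end{equation}
A dendroidal set is \emph{normal} if all its dendrices have trivial stabilizers, and \emph{discrete} if it is a coproduct of copies of $\eta$. In this paper a \emph{trivial fibration} is a map with the right lifting property for \emph{all} monomorphisms, and an \emph{anodyne} map is one in the saturation of the maps \eqref{eq:horn}.

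A \emph{left set} in $T$ is a nonempty set $O$ of inner edges and leaf vertices which does not contain both a vertex and its output edge. For $U\subseteq O$, let $\partial_UT$ be the face obtained by removing the vertices and contracting the edges in $U$. These are exactly the faces containing $\partial_OT$. The union of all other faces is the horn $\Lambda^O[T]$. When $O$ has one element this is the usual inner horn or leaf horn.

\subsection{Homotopy-coherent nerves}
Let $I$ be one of $\Delta^1$, $\Delta^2$ and $\Lambda^2_1$. Taking minima is an associative operation on $I$, with $0$ absorbing and the last vertex neutral. The simplicial operad $W_I(T)$ has the edges of $T$ as colours, and has a space of operations $I^{\inn(R)}$ for each subtree $R$. Composition gives the grafting edges the coordinate $0$. A map of trees gives an inner edge the minimum of the coordinates of its preimages, or the last vertex if it has none. Put $(w_I^*P)_T=\mathrm{Hom}(W_I(T),P)$. We omit $I$ when it is $\Delta^1$. For discrete $P$ one has $w^*P=NP$.

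Write $P^{\Delta^n}$ for the operad obtained by applying $(-)^{\Delta^n}$ to all spaces of operations. For a finite group $H$ we use the model structure on $H$-simplicial sets whose cofibrations are the monomorphisms and whose fibrations and weak equivalences are detected on the fixed points of all subgroups \cite{St}.

\begin{lemma}\label{lem:nerve}
If $P$ is genuinely fibrant, the evaluation $w^*(P^{\Delta^n})\to w^*P$ at a vertex and the restriction $w^*_{\Delta^2}P\to w^*_{\Lambda^2_1}P$ are trivial fibrations.
\end{lemma}
\begin{proof}
Both maps are bijective on colours, so consider \eqref{eq:boundary} with $T\ne\eta$, and put $E=\inn(T)$. Let $\partial(I^E)$ consist of the simplices with some coordinate constant at the first or last vertex. In degree $k$, the operad $W_I(T)$ is free on the faces $R\neq\eta$ with inner edges labelled by $k$-simplices of $I$ other than these two constant ones. The colimit of the $W_I(R)$ over proper faces is free on the generators with $R\ne T$. Thus extending a map $\partial\Omega[T]\to w_I^*P$ to $\Omega[T]$ amounts to extending a map $\partial(I^E)\to Q$ to $I^E$, where $Q$ is the space of operations from the colours of the leaves to that of the root (cf.\ \cite{MW}). Invariant extensions correspond to $H$-equivariant ones.

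By hypothesis $Q$ is a fibrant $H$-simplicial set. Hence $Q^{\Delta^n}\to Q$ is an equivariant trivial fibration, which proves the first claim. For the second we need
\[
\partial((\Delta^2)^E)\cup(\Lambda^2_1)^E\longrightarrow(\Delta^2)^E
\]
to be an equivariant weak equivalence. On $K$-fixed points it is the same map with $E$ replaced by $E/K$. That map is a weak equivalence because the powers of $\Lambda^2_1$ and $\Delta^2$ are contractible and, by gluing, the inclusion of their boundaries is a weak equivalence.
\end{proof}

\subsection{The projective model structure}
For any simplicial operad $P$, the category $\Alg_P$ is a cofibrantly generated simplicial model category, with fibrations and weak equivalences defined colourwise \cite{Re}. We write $P\langle S\rangle$ for the free algebra on $S$ and $F\to F^f$ for a functorial fibrant replacement. Colimits, and induction along maps of operads, are computed in degree $k$ in $P_k$-algebras. Likewise $(F\otimes K)_k$ is the coproduct of $K_k$ copies of $F_k$. It follows that the realization of a simplicial object is its diagonal. Diagonals and filtered colimits preserve weak equivalences, so both compute homotopy colimits.

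\subsection{Left fibrations of simplicial sets}
We use the following facts \cite{HTT,HM}. The covariant model structure is simplicial, and its fibrations between fibrant objects are the left fibrations. A left fibration over a Kan complex is a Kan fibration. The pushout-product of a monomorphism and a left anodyne map is left anodyne. Finally, suppose $i\colon X\to Y$ has a retraction $q$ and there is a homotopy \emph{from} $iq$ \emph{to} the identity, relative to $X$. Then $i$ is a covariant weak equivalence over $Y$ \cite[Lemma 2.1]{HM}.

\section{The genuine covariant model structure}

Here we prove Proposition \ref{prop:A}. All the combinatorics goes through one criterion, a variant of the characteristic edge arguments of \cite{MW,BP} and the pairings of \cite{Mo}. Given $A\subseteq X$, call a dendrex \emph{new} if it is nondegenerate and not in $A$.

\begin{lemma}\label{lem:criterion}
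Suppose certain new dendrices $y\colon\Omega[T]\to X$ are declared \emph{full}, and each is given a left set $O_y$ in $T$ and a rank in a well-ordered set. Assume these data are preserved by isomorphisms of dendrices, including automorphisms, and that:
\begin{itemize}
\item[(i)] The restrictions of a full $y$ to the faces $\partial_UT$, $U\subseteq O_y$, are new. Every new dendrex is of the form $y\delta$, with $y$ full and $\delta$ a monomorphism onto such a face, for a pair $(y,\delta)$ unique up to isomorphism. We give it the rank of $y$.
\item[(ii)] For $y$ full, a new restriction of $y$ to a face in $\Lambda^{O_y}[T]$ has lower rank than $y$.
\end{itemize}
Then $A\to X$ is anodyne. If a group $G$ acts on $X$ preserving $A$ and all the data, then $A/G\to X/G$ is anodyne too.
\end{lemma}
\begin{proof}
The new dendrices of $X/G$ are the orbits of those of $X$, and the hypotheses descend to the quotient. So it suffices to treat $A\to X$.

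Let $X_{\le\nu}$ consist of $A$ and all degeneracies of new dendrices of rank at most $\nu$, and define $X_{<\nu}$ similarly. By (i) and (ii) these are dendroidal subsets. Choose representatives $y$ of the isomorphism classes of full dendrices of rank $\nu$, with trees $T_y$ and stabilizers $H_y$. By (ii) we have a square
\[
\xymatrix{
\coprod_y\Lambda^{O_y}[T_y]/H_y\ar[r]\ar[d]&X_{<\nu}\ar[d]\\
\coprod_y\Omega[T_y]/H_y\ar[r]&X_{\le\nu}.
}
\]
It is a pushout provided the bottom map is bijective between the complements of the vertical inclusions. Surjectivity is part of (i). An element of the left complement is represented by $\delta\sigma$, with $\sigma$ a degeneracy and $\delta$ as in (i). Suppose $y\delta\sigma=y'\delta'\sigma'$. Since $y\delta$ and $y'\delta'$ are nondegenerate, we may assume $\sigma=\sigma'$ and $y\delta=y'\delta'$. By (i), $y=y'$ and $\delta'=g\delta$ with $g\in H_y$. This proves injectivity.

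It remains to see that \eqref{eq:horn} is anodyne for any $H$-invariant left set $O$. If $O$ is not an orbit, choose an orbit $O'\subsetneq O$. Apply what we have just proved to $\Lambda^O[T]\subset\Omega[T]$ with $G=H$. The full dendrices are the $\partial_UT$ with $U\subseteq O\setminus O'$, with left set $O'$ and rank $|O\setminus U|$. This builds \eqref{eq:horn} from horns with smaller left sets, and induction on $|O|$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:free}
Let $Q$ be an operad in sets and $S$ a set of its colours. Suppose every colour is the output of an operation with all inputs in $S$, unique up to permutation of the inputs. Then $S/G\to NQ/G$ is anodyne for any group $G$ acting on $(Q,S)$. In particular, $\ell(T)/H\to\Omega[T]/H$ is anodyne.
\end{lemma}
\begin{proof}
Call a new dendrex $y$ full if all its leaves have colours in $S$. Its tree $T$ is not $\eta$. Let $O_y$ be the set of all leaf vertices, and let the rank be the number of vertices. The output of a leaf vertex of $y$ is not in $S$: otherwise that vertex would carry an identity, by uniqueness, and $y$ would be degenerate. So the restriction to $\partial_UT$ is new, and $U$ corresponds to the set of its leaves with colour outside $S$. Conversely, grafting onto each such leaf of a new dendrex the corolla provided by the hypothesis gives a full dendrex, uniquely up to isomorphism. This proves (i). It also shows that the rank of a new dendrex is the number of its edges other than leaves coloured in $S$.

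For a new restriction $y|_R$, the edges so counted are not leaves of $T$. Its rank is therefore lower than that of $y$, unless $R$ contains the root and all inner edges of $T$. In that case $R\supseteq\partial_{O_y}T$. This proves (ii). For the last statement take $Q=\Omega(T)$.
\end{proof}

Let $\mathbb E\Delta^n$ be the dendroidal set whose $T$-dendrices are the monotone maps from the edges of $T$ to $[n]$, and extend $\mathbb E$ to $\sSets$ by colimits. For $K\subseteq\Delta^n$, the dendroidal set $\mathbb EK$ consists of the maps whose image spans a simplex of $K$. Hence $\mathbb E$ preserves monomorphisms. Define
\[
X\otimes K=X\times\mathbb EK .
\]
If $X$ is a simplicial set, this is $X\times K$.

\begin{lemma}\label{lem:product}
For monomorphisms $A\to A'$ of dendroidal sets and $K\to K'$ of simplicial sets, the pushout-product $A\otimes K'\cup A'\otimes K\to A'\otimes K'$ is a monomorphism. It is anodyne if {\rm(a)} $K\to K'$ is left anodyne, or {\rm(b)} $A\to A'$ is anodyne.
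\end{lemma}
\begin{proof}
The first claim holds for products in any presheaf category. For the others it suffices to apply Lemma \ref{lem:criterion}, equivariantly, to the inclusion into $X=\Omega[T]\otimes\Delta^n$ of
\[
\text{(a)}\ \ \partial\Omega[T]\otimes\Delta^n\cup\Omega[T]\otimes\Lambda^n_k,
\qquad
\text{(b)}\ \ \Lambda^O[T]\otimes\Delta^n\cup\Omega[T]\otimes\partial\Delta^n,
\]
where $k<n$ and $O$ is an $H$-orbit. Up to unique isomorphism, a nondegenerate dendrex $x$ of $X$ is a face $R$ of $T$ together with nonempty subsets $\lambda_e\subseteq[n]$, one for each edge of $R$, such that $\max\lambda_e\le\min\lambda_f$ for $e<f$. Its tree is $R$ with each $e$ subdivided into edges $(e,i)$, $i\in\lambda_e$. For new $x$ we define \emph{rigid} edges and \emph{auxiliary} pairs; the latter need not be edges of $x$.

In case (a), $x$ is new when $R=T$ and every label $i\ne k$ occurs. An edge $(e,i)$ is rigid if $i\ne k$. The auxiliary pairs are the $(e,k)$ for which $e$ is minimal among the edges with $k+1\in\lambda_e$.

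In case (b), $x$ is new when $R\supseteq\partial_OT$ and every label occurs. An edge $(e,i)$ is rigid if $e$ is an edge of $\partial_OT$. If $a$ is any other edge of $T$, the next edge $a'$ towards the root lies in $\partial_OT$, since all elements of $O$ have the same height. The auxiliary pairs are the $(a,\min\lambda_{a'})$ for these $a$.

In both cases the auxiliary pairs depend only on the rigid edges. Adjoining all of them and replacing $R$ by $T$ respects the inequalities, and gives a new dendrex $\hat x$ with the same rigid edges. Call $y$ full if $\hat y=y$. Let $O_y$ consist of the auxiliary edges which are inner, together with the following leaf vertices: in case (a), the unary vertices whose input is an auxiliary leaf; in case (b), the vertices in $O$ which remain leaf vertices after subdivision. This is a left set.

The new $x$ with $\hat x=y$ are exactly the restrictions of $y$ to the faces $\partial_U$, $U\subseteq O_y$. Indeed, in case (a), and in case (b) when $O$ consists of edges, they are obtained by omitting an arbitrary set of auxiliary edges. When $O$ consists of vertices, the choices at different $v\in O$ are independent. If $\lambda_a$ is a singleton for every input $a$ of $v$, which includes nullary $v$, the only choice is to keep or remove $v$. Otherwise $v$ must be kept, and one may omit any of the auxiliary edges over inputs with $|\lambda_a|>1$; these are the inner ones. This proves (i).

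Rank a full dendrex by the pair (number of rigid edges, number of edges), ordered lexicographically. Let $x$ be a new face of $y$. If it misses a rigid edge, its rank is lower. If not, the edges of $\hat x$ are among those of $y$, so either the rank is lower or $\hat x=y$. This proves (ii). All the data are $H$-invariant.
\end{proof}

\begin{lemma}\label{lem:section}
A section $i\colon X\to Y$ of a trivial fibration $q$ is anodyne.
\end{lemma}
\begin{proof}
Lifting against $q$ gives a homotopy $Y\otimes\Delta^1\to Y$ from $iq$ to the identity, relative to $X$. Together with the inclusion at $1$, it exhibits $i$ as a retract of $X\otimes\Delta^1\cup Y\otimes\{0\}\to Y\otimes\Delta^1$.
\end{proof}

For $A$ over $B$ we regard $A\otimes K$ as an object over $B$ by projecting to $A$. Put $\Map_B(A,X)_n=\mathrm{Hom}_B(A\otimes\Delta^n,X)$. For $A=\eta$ this is a fibre of $X$.

\begin{proof}[Proof of Proposition \ref{prop:A}]
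We use Cisinski's theorem \cite[Theorem 2.4.19]{Ci} for the exact cylinder $-\otimes\Delta^1$ on the presheaf category $\dSets/B$. It applies to a saturated class $\mathcal A$, generated by a set of monomorphisms, which contains the pushout-products of monomorphisms with both endpoints of the cylinder and is stable under pushout-product with its boundary. It gives a cofibrantly generated model structure with the monomorphisms as cofibrations, in which the maps of $\mathcal A$ are trivial cofibrations. The fibrant objects, and the fibrations between them, are characterized by lifting against $\mathcal A$.

Let $\mathcal A$ be generated by the maps \eqref{eq:horn} over $B$ and the pushout-products of the maps \eqref{eq:boundary} over $B$ with $\{1\}\to\Delta^1$. The conditions hold by Lemma \ref{lem:product} and the symmetry of the cartesian product. All objects are cofibrant, so the model structure is left proper.

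Let $X\to Y$ and $Y\to B$ be genuine left fibrations. For a monomorphism $A\to A'$ over $B$, Lemma \ref{lem:product} shows that
\begin{equation}\label{eq:map}
\Map_B(A',X)\longrightarrow\Map_B(A,X)\times_{\Map_B(A,Y)}\Map_B(A',Y)
\end{equation}
is a left fibration. For the same reason its target maps to the point by a composite of left fibrations, and so is a Kan complex. Hence \eqref{eq:map} is a Kan fibration, and $X\to Y$ lifts against all of $\mathcal A$. This identifies the fibrant objects and the fibrations between them.

A monomorphism lifting against fibrations between fibrant objects is a trivial cofibration. So the pushout-product of a monomorphism with a trivial cofibration of simplicial sets is a trivial cofibration. In particular $A\otimes\Delta^n\to A$ is a weak equivalence, and by induction on skeleta each $-\otimes K$ preserves weak equivalences. Thus $\otimes$ is a left Quillen bifunctor, and $\Map_B(A,X)$ is a derived mapping space for fibrant $X$.

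By Lemma \ref{lem:free}, each $\Omega[T]/H$ over $B$ is weakly equivalent to a discrete object. Induction over the filtration \eqref{eq:boundary} gives the following principle:
\begin{itemize}
\item[$(*)$] A class of objects of $\dSets/B$ contains everything if it contains the discrete objects and is closed under weak equivalences, coproducts, pushouts along monomorphisms and unions of sequences.
\end{itemize}
If $f$ is a fibrewise equivalence between fibrant objects, $(*)$ shows that $\Map_B(A,f)$ is an equivalence for all $A$. So $f$ is a weak equivalence. The converse is the case $A=\eta$.

Finally, let $B$ be normal. Then every monomorphism over $B$ is normal, and a map $\Omega[T]/H\to B$ exists only for $H=1$. So the cofibrations and fibrant objects are those of the covariant model structure, and these determine it.
\end{proof}

\begin{remark}\label{rem:formal}
We record three consequences. First, composition with a map $B\to B'$ is left Quillen, since pullback preserves genuine left fibrations. It therefore preserves weak equivalences. Second, every simplicial object $X_\bullet$ of $\dSets/B$ is Reedy cofibrant, so $\int^nX_n\otimes\Delta^n$ is its homotopy colimit. Third, the maps \eqref{eq:horn} have finitely presentable domains and codomains, so the small object argument gives a fibrant replacement commuting with filtered colimits. By the fibrewise criterion, filtered colimits preserve weak equivalences and are homotopy colimits.
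\end{remark}

\section{The homotopy colimit functor}

In this section we construct $h$ for a simplicial operad and establish its homotopical properties. A \emph{dendroidal space} is a simplicial object $X$ in $\dSets$, and its realization is $|X|=\int^nX_n\otimes\Delta^n$. For a dendroidal set $A$, write $X(A)$ for the simplicial set $\mathrm{Hom}(A,X_\bullet)$, so that $X(\Omega[T]/H)=X(T)^H$. The external product satisfies $|A\boxtimes K|=A\otimes K$. The monomorphisms of dendroidal spaces are generated by the external pushout-products of \eqref{eq:boundary} with $\partial\Delta^n\to\Delta^n$, so realization preserves monomorphisms.

\begin{lemma}\label{lem:real1}
Let $X\to Y\to Z$ be maps of dendroidal spaces such that $X(T)^H\to Y(T)^H$ is a covariant weak equivalence over $Z(T)^H$ for all $T$ and $H$. Then $|X|\to|Y|$ is a weak equivalence over $|Z|$.
\end{lemma}
\begin{proof}
Let $\mathcal J$ be the saturation of the external pushout-products of \eqref{eq:boundary} with the horns $\Lambda^n_k\to\Delta^n$, $k<n$. Maps in $\mathcal J$ have anodyne realizations by Lemma \ref{lem:product}. They also induce left anodyne maps on each $(-)(T)^H$, because fixed points preserve pushouts along monomorphisms and increasing unions. Factor $Y\to Y'\to Z$, and then $X\to X'\to Y'$, as a map in $\mathcal J$ followed by one lifting against $\mathcal J$. It suffices to treat $q\colon X'\to Y'$.

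For every monomorphism $A\to A'$, the map
\[
X'(A')\longrightarrow M=X'(A)\times_{Y'(A)}Y'(A')
\]
is a left fibration. In particular $X'(T)^H\to Y'(T)^H$ is a left fibration. It is also a covariant weak equivalence between fibrant objects over $Z(T)^H$, hence a trivial fibration. We show that the displayed map is a trivial fibration when $A\to A'$ is \eqref{eq:boundary}, by induction on the number of vertices of $T$. Since $A$ is built from smaller trees, $X'(A)\to Y'(A)$ is a trivial fibration, and so is its pullback $M\to Y'(T)^H$. The displayed map is then a left fibration between two trivial fibrations over $Y'(T)^H$, hence trivial.

Thus $q$ lifts against all monomorphisms. Choose a section. As in Lemma \ref{lem:section}, it is a retract of $Y'\times\Delta^1\cup X'\times\{0\}\to X'\times\Delta^1$, which lies in $\mathcal J$. Its realization is anodyne, so $|q|$ is a weak equivalence over $|Z|$.
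\end{proof}

\begin{lemma}\label{lem:real2}
Let $Y$ be a dendroidal space and $A\to Y_0$ a map such that each composite $A\to Y_0\to Y_n$ is anodyne. Then $A\to|Y|$ is a weak equivalence over $|Y|$.
\end{lemma}
\begin{proof}
Call a monomorphism \emph{absolute} if it is a weak equivalence over its codomain, and hence over any base. Absolute maps are closed under pushouts and transfinite composition. If $f$ and $gf$ are absolute and $g$ is a monomorphism, then $g$ is absolute.

The images of the degeneracy operators $Y_m\to Y_n$ form a family closed under intersection, and the inclusion of $A$ into each is absolute. By induction on the number of terms, the same holds for any nonempty union of them. This applies to the latching object $L_n\subseteq Y_n$ for $n\ge1$, so $L_n\to Y_n$ is absolute.

For $K\subseteq\Delta^n$, the map $L_n\otimes K\to Y_n\otimes K$ is now a weak equivalence over $Y_n\otimes\Delta^n$. For a simplex $K$ this follows by comparison with its initial vertex, using Lemma \ref{lem:product}, and in general it follows by gluing. Hence $L_n\otimes\Delta^n\cup Y_n\otimes\partial\Delta^n\to Y_n\otimes\Delta^n$ is absolute. The map $Y_0\to|Y|$ is a sequential composite of pushouts of these.
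\end{proof}

Let $P$ be a simplicial operad and $F$ a $P$-algebra. The operad of elements $\int F_n$ has as colours the pairs $(c,x)$ with $x\in F_n(c)$. Its operations $(x_1,\dots,x_m)\to x$ are the operations $p$ of $P_n$ with $p(x_1,\dots,x_m)=x$. Define dendroidal spaces $\cN F\to\cN P$ by $(\cN F)_n=N(\int F_n)$ and $(\cN P)_n=NP_n$.

We need a map $\kappa\colon|\cN P|\to w^*P$, generalizing the comparison between the diagonal and coherent nerves of a simplicial category \cite{Hi}. Let $\lambda$ be a monotone map from the edges of $T$ to $[n]$, let $R$ be a subtree, and let $t=(t_e)$ be a $k$-simplex of $I^{\inn(R)}$. For a vertex $v$ of $R$ and $j\in[k]$, walk from $v$ towards the root of $R$. Stop at the first edge $b$ with $t_b(j)=0$, or at the root if there is none, and put
\begin{equation}\label{eq:tau}
\tau_v(j)=\lambda(b).
\end{equation}
The map $\tau_v\colon[k]\to[n]$ is monotone and natural in $[k]$ and $[n]$. It is unchanged by grafting, and by inserting edges whose coordinate is the last vertex. It is also unchanged by collapsing another, unary, vertex whose two edges have the same label.

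A dendrex of $|\cN P|$ is represented by a pair $(\alpha\colon\Omega(T)\to P_n,\lambda)$. Let $\kappa(\alpha,\lambda)\colon W(T)\to P$ send $t$ to the composite along $R$ of the operations $\tau_v^*\alpha(v)$ of $P_k$. The properties just listed say that this is a map of simplicial operads, independent of the representative and natural in $T$. We define $hF$ to be the object
\[
|\cN F|\longrightarrow|\cN P|\xrightarrow{\ \kappa\ }w^*P .
\]
For discrete $P$ the map $\kappa$ is the identity. For a category, $hF$ is the diagonal of the nerve of the degreewise category of elements, which is the $h_!F$ of \cite{HM}.

\begin{proposition}\label{prop:h}
For any simplicial operad $P$, the functor $h$ preserves weak equivalences, filtered colimits and homotopy colimits of simplicial objects. For every set $S$ over the colours of $P$, the map $S\to h(P\langle S\rangle)$ is a weak equivalence.
\end{proposition}
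\begin{proof}
A dendrex of $N(\int F_n)$ is determined by its image in $NP_n$ and arbitrary elements at its leaves. So over the summand $K$ of $\cN P(T)^H$ belonging to an invariant colouring $c$ of $T$, the simplicial set $\cN F(T)^H$ is
\[
K\times\prod_{l\in\ell(T)/H}F(c_l).
\]
The covariant model structure over $K$ is simplicial, so Lemma \ref{lem:real1} shows that $h$ preserves weak equivalences. The formula for $H=1$ shows that $\cN$ commutes with filtered colimits and with diagonals.

Let $F_\bullet$ be a simplicial object of $\Alg_P$ and put $X^m=\cN F_m$. For a dendroidal space $X$ over $\cN P$ and a simplicial set $K$, the two projections give a map $|X\times K|\to|X|\times\mathbb EK=|X|\otimes K$ over $|X|$. For $K=\Delta^m$ it is a weak equivalence, since the inclusion of $|X|$ at the vertex $0$ is one on both sides (Lemmas \ref{lem:real1} and \ref{lem:product}). Both sides preserve colimits and monomorphisms in $K$, so it is a weak equivalence for all $K$. Gluing along the skeletal filtrations of the coends gives a natural weak equivalence
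\[
h(\mathrm{diag}\,F_\bullet)=\int^m|X^m\times\Delta^m|\longrightarrow\int^m hF_m\otimes\Delta^m ,
\]
compatible with any augmentation of $F_\bullet$. Thus $h$ preserves these homotopy colimits.

Finally, an element of $P_n\langle S\rangle$ is an expression $p(s_1,\dots,s_m)$ with $s_i\in S$, unique up to permutation. So Lemma \ref{lem:free} applies to each operad $\int P_n\langle S\rangle$, and Lemma \ref{lem:real2} gives the last claim.
\end{proof}

\section{The rectification functor}

We now prove Proposition \ref{prop:B}, treating its two cases together. Each starts from a pair $(V(T),A(T))$, consisting of an operad and an algebra over it, natural in $T$. All posets used to define them are ordered by reverse inclusion.

In the \emph{discrete case}, $V(T)=\Omega(T)$ and $A(T)(e)$ is the nerve of the poset of subtrees with root $e$. Operations act by grafting. A map of trees sends a subtree to the hull of its image.

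In the \emph{simplicial case}, $V(T)=W(T)$. Reading the coordinates $0$ and $1$ as `kept' and `contracted' identifies a space of operations of $W(T)$ with the nerve of the poset of faces having given leaves and root. Let $A(T)(e)$ be the nerve of the poset of all faces with root $e$. Operations act by grafting, and maps of trees by taking images.

In this section and the next we write $B=w^*P$ and use the notation $(r_!,r^*)$ for both adjunctions. The left adjoint sends $\alpha\colon\Omega[T]\to B$ to the algebra induced from $A(T)$ along $V(T)\to P$. The right adjoint is given by
\[
(r^*F)_T=\mathrm{Hom}\bigl((V(T),A(T)),(P,F)\bigr).
\]
Note that $r_!S=P\langle S\rangle$ for discrete $S$. In the discrete case $A([n])(i)=\Delta^i$, so for a category we recover the rectification functor of \cite{HM}.

Call a face of $T$ \emph{rooted} if it contains the root edge. Let $C(T)$ be the value of $A(T)$ at the root. It is a cone, with apex the trivial subtree $\eta$, on the subcomplex $C^+(T)$ spanned by the other vertices. For $D\subseteq\Omega[T]$, let $C_D$ be the union of $C^+(T)$ and the subcomplexes $C(R)$, where $R$ runs over the rooted faces in $D$.

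\begin{lemma}\label{lem:cell}
Every $r_!X$ is free in each simplicial degree. Let $\Omega[T]/H$ be an object over $B$, and let $D\subseteq\Omega[T]$ be $H$-invariant and contain all faces that are not rooted. Then $r_!(D/H)\to r_!(\Omega[T]/H)$ is a pushout of
\[
P\langle C_D/H\rangle\longrightarrow P\langle C(T)/H\rangle,
\]
where the generators have the colour of the root.
\end{lemma}
\begin{proof}
A $k$-simplex of $A(T)$ is a chain $R_0\supseteq\dots\supseteq R_k$ with a common root. Call it a generator if $R_k$ is a single edge without vertices. Cutting at the leaves of $R_k$ writes any chain uniquely as an operation of $V(T)_k$ applied to generators. So $A(T)_k$ is free on the generators. Maps of trees preserve generators, and the first claim follows by taking colimits.

A generator comes from a face $R$ precisely when $R$ contains its \emph{support}, and then it does so uniquely. In the simplicial case the support is $R_0$. In the discrete case it is the face with hull $R_0$ whose edges are the root and leaves of the $R_j$. Hence $(r_!D)_k$ is free on the generators with support in $D$. The remaining generators are exactly the $k$-simplices of $C(T)$ outside $C_D$. A simplex of $C^+(T)$ is an operation applied to generators whose supports are not rooted, so all of $C_D$ maps into $r_!D$. This proves the claim for $H=1$, degree by degree. The pushout square is $H$-equivariant, and its colimit over $H$ gives the general case.
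\end{proof}

\begin{lemma}\label{lem:polytope}
If $D=\Lambda^O[T]$ as in \eqref{eq:horn}, then $C_D/H\to C(T)/H$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
Define convex polytopes recursively. Let $\Gamma(T)$ be the pyramid over $\Pi(T)$, where $\Pi(\eta)=\varnothing$ and otherwise $\Pi(T)=\prod_e\Gamma(T_e)$, the product over the inputs of the root vertex. (These are order polytopes in the sense of \cite{Sta}.)

A rooted face $R\ne\eta$ amounts to a choice, for each such $e$, of a rooted face $R_e$ of $T_e$ and of whether to keep or contract $e$. Contraction is allowed only if $R_e\ne\eta$. Choosing accordingly the factor $\Gamma(R_e)$ or $\Pi(R_e)$ identifies $\Pi(R)$ with a face of $\Pi(T)$. By induction, this is an order-preserving bijection, with order-preserving inverse, from the rooted faces of $T$ to all faces of $\Pi(T)$, including the empty one.

In the simplicial case $C^+(T)$ is therefore the barycentric subdivision of $\Pi(T)$. In the discrete case $C^+(T)=\prod_eC(T_e)$ for $T\neq\eta$, and we may use induction directly. In both cases the geometric realization of $C(T)$ is equivariantly homeomorphic to $\Gamma(T)$, with $C^+(T)$ corresponding to the base and $C(R)$ to $\Gamma(R)$. So $C_D$ corresponds to the union $\Theta$ of the faces of $\Gamma(T)$ not containing the face $\Phi=\Gamma(\partial_OT)$, which is proper, nonempty and $H$-invariant. Equivalently, $\Theta$ is the union of the facets not containing $\Phi$.

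Write the facet inequalities of $\Gamma(T)$ as $\phi_i\ge0$. Let $b$ and $b'$ be the barycentres of $\Phi$ and $\Gamma(T)$, and put $q=b+\varepsilon(b-b')$ for small $\varepsilon>0$. Then $q$ is fixed by $H$. Moreover $\phi_i(q)<0$ for the facets containing $\Phi$, and $\phi_i(q)>0$ for the others. The ray from $q$ through $x\in\Gamma(T)$ therefore leaves the polytope at a point of $\Theta$, namely
\[
q+(x-q)\Big/\max_{\phi_i(q)>0}\bigl(1-\phi_i(x)/\phi_i(q)\bigr).
\]
This point is $x$ when $x\in\Theta$. Moving along rays thus gives an equivariant deformation retraction onto $\Theta$, which descends to the quotients by $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
By Lemmas \ref{lem:cell} and \ref{lem:polytope}, $r_!$ sends the maps \eqref{eq:boundary} to cofibrations and the maps \eqref{eq:horn} to trivial cofibrations. So $r_!$ preserves cofibrations, and $r^*$ sends fibrations to genuine left fibrations. By Proposition \ref{prop:A}, $r^*$ preserves fibrations between fibrant objects. This suffices for a Quillen pair.
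\end{proof}

\section{Proof of the equivalence}

Throughout this section $P$ is genuinely fibrant, as it automatically is in the discrete case. Theorem \ref{thm:C} will follow from two propositions.

\begin{proposition}\label{prop:zigzag}
For fibrant $P$-algebras $F$ there is a natural zigzag
\[
hF\longrightarrow|\cU F|\longleftarrow r^*F
\]
of weak equivalences over $B$.
\end{proposition}

\begin{proposition}\label{prop:unit}
For every $X$ over $B$, the derived unit $X\to r^*((r_!X)^f)$ is a weak equivalence.
\end{proposition}

Define dendroidal spaces $\cU F\to\cB$ by
\[
\cB_n=w^*(P^{\Delta^n}),\qquad(\cU F)_n=r^*(F^{\Delta^n}),
\]
where $F^{\Delta^n}$ is regarded as an algebra over $P^{\Delta^n}$. Thus $\cU F(T)$ is the space of maps of pairs $(V(T),A(T))\to(P,F)$. The space of maps from $(\Omega(T),*)$, with $*$ the terminal algebra, is $\cN F(T)$. The projection
\[
\pi\colon(V(T),A(T))\longrightarrow(\Omega(T),*)
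\]
therefore gives an inclusion $\cN F\to\cU F$, covering an inclusion $\cN P\to\cB$. In the discrete case $|\cB|=B$. In the simplicial case we need the following lemma, whose proof is postponed to the end of the section.

\begin{lemma}\label{lem:rho}
There is a map $\rho\colon|\cB|\to B$ which restricts to the identity on $B=\cB_0$ and to $\kappa$ on $|\cN P|$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:zigzag}]
Regard $|\cU F|$ as an object over $B$ by means of $\rho$. The inclusions of $hF=|\cN F|$ and of $r^*F=(\cU F)_0$ are then maps over $B$, natural in $F$.

The projection $\pi$ has an $\mathrm{Aut}(T)$-equivariant section $\iota$. It sends an operation to its subtree with nothing contracted, and the point of colour $e$ to $T_e$. These are the initial elements of the posets involved. Hence there is a unique homotopy from $\iota\pi$ to the identity. It is equivariant and compatible with composition and with the action, because all the spaces involved are nerves of posets. Precomposing with it gives a homotopy on $\cU F(T)^H$ from $\pi^*\iota^*$ to the identity, relative to $\cN F(T)^H$. So $\cN F(T)^H\to\cU F(T)^H$ is a covariant weak equivalence over its codomain. Lemma \ref{lem:real1}, with $Z=\cU F$, shows that the first map is a weak equivalence.

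Evaluation at a vertex of $\Delta^n$ factors as
\[
(\cU F)_n\longrightarrow\cB_n\times_Br^*F\longrightarrow r^*F .
\]
The second arrow is a trivial fibration by Lemma \ref{lem:nerve}. The first is the image under $r^*$ of the trivial fibration $F^{\Delta^n}\to F$ of $P^{\Delta^n}$-algebras, so it is a trivial fibration by Proposition \ref{prop:B}. The section $r^*F\to(\cU F)_n$ is anodyne by Lemma \ref{lem:section}, and Lemma \ref{lem:real2} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unit}]
Let $\mathcal C$ be the class of objects for which the statement holds. For discrete $S$, put $F=r_!S=P\langle S\rangle$. The diagram
\[
\xymatrix{
S\ar[r]\ar[d]&hF\ar[r]&h(F^f)\ar[d]\\
r^*(F^f)\ar[rr]&&|\cU(F^f)|
}
\]
commutes. All its maps other than the left one are weak equivalences, by Propositions \ref{prop:h} and \ref{prop:zigzag}. So $S\in\mathcal C$.

By the same propositions, the functor $X\mapsto r^*((r_!X)^f)$ is naturally weakly equivalent to $hr_!$. It therefore preserves weak equivalences, filtered homotopy colimits and homotopy colimits of simplicial objects. By Remark \ref{rem:formal}, $\mathcal C$ is closed under weak equivalences, filtered colimits and realizations.

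Let $\mathcal D\subseteq\mathcal C$ be the smallest class which contains the discrete objects and has these three closure properties. For fixed $Y$, the class of $X$ with $X\amalg Y\in\mathcal D$ has the same closure properties. If $Y$ is discrete, it contains the discrete objects, hence all of $\mathcal D$. By symmetry it then contains the discrete objects for every $Y\in\mathcal D$, hence again all of $\mathcal D$. So $\mathcal D$ is closed under finite coproducts and, by filtered colimits, under all coproducts. A pushout $X\amalg_AY$ along a monomorphism is weakly equivalent to the double mapping cylinder, which is the realization of the bar construction $[n]\mapsto X\amalg A^{\amalg n}\amalg Y$. So $\mathcal D$ is closed under such pushouts. By $(*)$ it contains every object.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $F$ be fibrant and $c$ a colour. The derived mapping space from $c\colon\eta\to B$ to $r^*F$ is the fibre of $r^*F$ over $c$. By adjunction it is naturally equivalent to the derived mapping space from the free algebra on one generator of colour $c$ to $F$, which is $F(c)$. So $r^*$ reflects weak equivalences between fibrant objects. Together with Proposition \ref{prop:unit}, this proves (a) and (b) by \cite[Corollary 1.3.16]{Ho}.

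The first part of (c) follows from Propositions \ref{prop:h} and \ref{prop:zigzag}. If $P$ has only unary operations, only trees with a single leaf occur, so $h$ preserves colimits and has a right adjoint. It preserves monomorphisms and weak equivalences, so it is left Quillen, and its derived functor is an equivalence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rho}]
Let $\theta,\theta'\colon\Delta^2\to\Delta^1$ be the surjections with $\theta(1)=0$ and $\theta'(1)=1$, and let $d\colon\Delta^1\to\Delta^2$ be their common section with image $\{0,2\}$. All three preserve minima and endpoints, so they induce maps between the operads $W_I(T)$.

We first construct $\rho'\colon|\cB|\to w^*_{\Lambda^2_1}P$. Represent a dendrex by a pair $(f\colon W(T)\to P^{\Delta^n},\lambda)$. Let $t$ be a $k$-simplex of $(\Lambda^2_1)^{\inn(R)}$, for a subtree $R\ne\eta$. No $t_e$ takes both values $0$ and $2$. Cut $R$ along a set of inner edges containing every $e$ for which $t_e$ takes the value $0$, and none for which it takes the value $2$. All vertices of a resulting piece $R'$ have the same map $\tau\colon[k]\to[n]$ in \eqref{eq:tau}. The $k$-simplex $f(\theta t|_{R'})$ of $P^{\Delta^n}$ is a map out of $\Delta^k\times\Delta^n$. Restrict it along $(\mathrm{id},\tau)$ to obtain an operation of $P_k$. Define $\rho'(f,\lambda)(t)$ to be the composite of these operations.

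The only freedom in the cuts concerns edges with $t_e$ constant at $1$. At such an edge $\theta t_e=0$, so $f(\theta t)$ decomposes there, and $\tau$ agrees on both sides. Hence the result does not depend on the cuts. It follows that the formula is simplicial in $k$, since a set of cuts allowed for $t$ is allowed for all its faces and degeneracies. It respects composition because grafting edges are always cut. It is compatible with maps in $[n]$, and with isomorphisms and faces of $T$, since inserted edges have coordinate $2$ and are never cut.

Consider finally a degeneracy collapsing a unary vertex of $R$. Its two edges $a<b$ have the same label, so the $\tau_v$ of the other vertices are unchanged. Use the largest allowed sets of cuts. If $a$ and $b$ are both inner in $R$, the merged edge has coordinate $\min(t_a,t_b)$, and it is cut precisely when $a$ or $b$ is. Otherwise the merged edge is outer. In either case the pieces, with their coordinates, map to the pieces of the image. The only possible exception is a piece consisting of the collapsed vertex, which contributes an identity. So $\rho'$ is a map of dendroidal sets.

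On $B$ we have $\rho'(f)=f\theta$, and on $|\cN P|$ we have $\rho'(\alpha,\lambda)=\kappa(\alpha,\lambda)\theta'$. Both formulas define maps to $w^*_{\Delta^2}P$, and these agree on $NP_0$. The intersection of $\cN P$ with the constant dendroidal space $B$ inside $\cB$ is $NP_0$. As realization preserves pushouts and monomorphisms, the left map in
\[
\xymatrix{
B\amalg_{NP_0}|\cN P|\ar[r]\ar[d]&w^*_{\Delta^2}P\ar[d]\ar[r]^-{d^*}&B\\
|\cB|\ar[r]_-{\rho'}\ar@{-->}[ur]&w^*_{\Lambda^2_1}P
}
\]
is a monomorphism. A lift exists by Lemma \ref{lem:nerve}. Its composite with $d^*$ is the required $\rho$, because $\theta d=\theta'd=\mathrm{id}$.
\end{proof}

\begin{remark}\label{rem:fibrant}
For an arbitrary simplicial operad $P$, let $P'$ be the singular complex of its geometric realization. Then $P'$ is genuinely fibrant. The map $P\to P'$ is a weak equivalence on all fixed points of spaces of operations, hence on all their orbit spaces. So $P\langle S\rangle\to P'\langle S\rangle$ is a weak equivalence for every coloured set $S$. A map of simplicial algebraic theories with this property induces a Quillen equivalence on algebras \cite{Re}. Thus $\Alg_P$ is Quillen equivalent to $\dSets/w^*P'$, with no hypothesis on $P$.
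\end{remark}

\section{Commutative monoids and a localization}

In this last section $P$ is the commutative operad, so that $\dSets/NP=\dSets$.

\begin{proof}[Proof of Corollary \ref{cor:D}]
The first statement is Theorem \ref{thm:C}(a). For fibrant $X$ the derived unit is a weak equivalence between fibrant objects, hence an equivalence on fibres. So the underlying simplicial set of $X$ is weakly equivalent to the simplicial commutative monoid $r_!X$. A path-connected commutative topological monoid has the weak homotopy type of a product of Eilenberg--Mac\,Lane spaces \cite[Corollary 4K.7]{Ha}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Group completion $M\mapsto M^{\mathrm{gp}}$ is left Quillen from simplicial commutative monoids to simplicial abelian groups. By Lemma \ref{lem:free}, the leaves $a,b$ of $C_2$ give a weak equivalence $\mathbb N^2\to r_!\Omega[C_2]$. The root lies in the component of $a+b$. So in the homotopy category $r_!j$ is the endomorphism of $\mathbb N^2$ sending the generators to $a$ and $a+b$. This becomes invertible after group completion. Hence $X\mapsto(r_!X)^{\mathrm{gp}}$ is left Quillen on the localization. Its right adjoint reflects weak equivalences, because $r^*$ does so on fibrant objects and local equivalences between local objects are weak equivalences.

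It remains to check the unit on a fibrant local object $X$. Put $M=r_!X$. By Theorem \ref{thm:C}, locality says that $(x,y)\mapsto(x,x+y)$ is a weak self-equivalence of $M\times M$. So $\pi_0M$ is a group, and $M\to\Omega BM$ is a weak equivalence. By Lemma \ref{lem:cell} each $M_k$ is a free commutative monoid. Since $B\mathbb N\to B\mathbb Z$ is a weak equivalence, taking finite products and filtered colimits shows that $BM_k\to BM_k^{\mathrm{gp}}$ is one. Taking diagonals, so is $BM\to BM^{\mathrm{gp}}$, and after looping so is $M\to M^{\mathrm{gp}}$. Thus $M^{\mathrm{gp}}$ is a fibrant replacement of $M$, and $X\to r^*M^{\mathrm{gp}}$ is a weak equivalence by Theorem \ref{thm:C}.
\end{proof}

\end{document}
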